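\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}

\newcommand{\de}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\overline{\partial}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\tom}{\tilde{\omega}}
\newcommand{\vol}{\mathrm{Vol}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Fu-Yau equation without a priori estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chu, Huang and Zhu on the solvability
of the Fu-Yau equation on compact K\"ahler manifolds. After a rescaling, it
follows from one application of the implicit function theorem at the
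Laplacian. We also prove their uniqueness conjecture.
\end{abstract}

\maketitle

\section{Introduction}

The Strominger system \cite{Str86} describes supersymmetric compactifications
of the heterotic string. It couples a conformally balanced metric on a complex
threefold to a Hermitian-Einstein metric on a vector bundle through the Bianchi
identity. Li and Yau \cite{LY05} obtained solutions by perturbing Calabi-Yau
metrics. Fu and Yau \cite{FY07,FY08} then found solutions on non-K\"ahler
manifolds, namely the torus bundles over $K3$ surfaces of Goldstein and
Prokushkin \cite{GP04}. There the system reduces to a scalar equation on the
base, and a modified system has the same reduction in every dimension.

We recall this equation. Throughout, $(M,\omega)$ is a compact connected
K\"ahler manifold of dimension $n\geq2$, $\alpha$ is a real constant called the
slope parameter, $\rho$ is a smooth real $(1,1)$-form, and $\mu$ is a smooth
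real function. The Fu-Yau equation for a real function $\vp$ is
\begin{equation}\label{FY}
\ddbar(e^{\vp}\omega-\alpha e^{-\vp}\rho)\wedge\omega^{n-2}
+n\alpha(\ddbar\vp)^{2}\wedge\omega^{n-2}+\mu\frac{\omega^{n}}{n!}=0.
\end{equation}
As in \cite{CHZ1}, we always assume $\int_M\mu\,\omega^n=0$, which is necessary
by Stokes' formula. We write $V=\int_M\omega^n$ and take $L^1$-norms with
respect to $\omega^n$. The cone $\Gamma_2(M)$ consists of the real
$(1,1)$-forms $\eta$ with $\eta\wedge\omega^{n-1}>0$ and
$\eta^2\wedge\omega^{n-2}>0$.

For $n=2$, Fu and Yau solved \eqref{FY} in \cite{FY07,FY08}, treating the two
signs of $\alpha$ separately, and Phong, Picard and Zhang gave another proof by
the Anomaly flow \cite{PPZ2}. For general $n$, the case $\alpha<0$ was settled
in \cite{PPZ1}. Arbitrary slopes were treated by Chu, Huang and Zhu \cite{CHZ1}
and, with a different normalization, by Phong, Picard and Zhang \cite{PPZ3}.
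Our main purpose is a short proof of \cite[Theorem 1.1]{CHZ1}, in the following
slightly sharper form.

\begin{theorem}\label{Existence}
There are constants $A_0,C>0$, depending only on $\alpha$, $\rho$, $\mu$ and
$(M,\omega)$, such that for every $0<A\leq A_0$, equation \eqref{FY} has a
smooth solution $\vp$ with
\begin{equation}\label{Elliptic}
\tom_\vp:=e^{\vp}\omega+\alpha e^{-\vp}\rho+2n\alpha\ddbar\vp\in\Gamma_2(M)
\end{equation}
and
\begin{equation}\label{Normalization}
\|e^{-\vp}\|_{L^1}=A.
\end{equation}
Moreover, $\tom_\vp$ is positive definite and
$\|\vp-\log(V/A)\|_{C^{2,1/2}}\leq CA$.
\end{theorem}

\begin{remark}
The proofs in \cite{CHZ1,PPZ3} fix the normalization and use the continuity
method to switch on $\rho$ and $\mu$. Their main work is the closedness step.
It requires a Moser iteration, first and second order estimates that keep track
of the scale, and then a $C^{2,\beta}$ or third order estimate. None of these
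is used here. The implicit function theorem, linear elliptic theory and
elliptic regularity, which those proofs also need, are enough.
\end{remark}

The idea is to use $A$ itself as the deformation parameter. Put $t=A/V$ and
$\vp=u-\log t$, and multiply \eqref{FY} by $t$. Every term except
$\ddbar e^u\wedge\omega^{n-1}$ then carries a factor $t$ or $t^2$. At $t=0$ the
equation has the solution $u=0$, and its linearization there is the Laplacian.
Since no derivatives are lost in the limit, this solution persists for small
$t$, which is exactly the range of Theorem \ref{Existence}.

Perturbation from the large radius limit is a familiar idea. It was used for the
Strominger system on K\"ahler Calabi-Yau threefolds in \cite{LY05,AGF12,CPY22},
and our argument has the same outline as that of Collins, Picard and Yau
\cite{CPY22}. For torus bundles, Becker and Sethi \cite{BS09} expanded the
Bianchi identity at large volume and found an equation of Laplace type. The
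rescaling of \eqref{FY} also appears in Huang's work on adiabatic limits
\cite{H20}, where it is followed by the estimates of \cite{CHZ1}. Our
observation is that the rescaling makes such estimates unnecessary.

The implicit function theorem gives only local uniqueness. In
\cite[Theorem 1.4]{CHZ1} and \cite{PPZ3}, the a priori estimates yield
uniqueness for small $A$, or large $\|e^\vp\|_{L^1}$, under additional bounds
on $e^{-\vp}$ and $\de\dbar\vp$. For $\alpha<0$ these bounds were removed in
\cite{CHZ2}, under an $L^n$-normalization or the condition
$\mathrm{tr}_\omega\rho\geq0$, and a monotonicity theorem was obtained. Chu,
Huang and Zhu conjectured that \eqref{Elliptic} and \eqref{Normalization} alone
determine the solution \cite[Conjecture 5.3]{CHZ1}. A separate short argument
proves this for all $\alpha$ and all $A$.

\begin{theorem}\label{Uniqueness}
Let $\vp_0$ and $\vp_1$ be smooth solutions of \eqref{FY} satisfying
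\eqref{Elliptic}. If $\|e^{-\vp_1}\|_{L^1}\geq\|e^{-\vp_0}\|_{L^1}$, then
$\vp_1\leq\vp_0$. In particular, for each $A>0$ there is at most one smooth
solution satisfying \eqref{Elliptic} and \eqref{Normalization}.
\end{theorem}

We solve the rescaled equation in Section 2 and prove the two theorems in
Section 3. The proof of Theorem \ref{Existence} consists of Section 2 and
Subsection 3.1.

\section{The rescaled equation}

In this section, we solve the rescaled equation near $t=0$. Fix $\beta=1/2$.
For a function $v$ on $M$, write
\[
m(v)=\frac1V\int_Mv\,\omega^n,\qquad
\Delta v=\frac{\ddbar v\wedge\omega^{n-1}}{\omega^n}.
\]
As $\omega$ is K\"ahler, $\Delta$ is a constant multiple of the Riemannian
Laplacian. We quote three textbook facts.

\begin{enumerate}
\item[(a)] \cite[Chapter XIV]{Lang} Let $X,Y$ be Banach spaces and let
$\Phi:X\times\mathbb R\to Y$ be a $C^1$ map. If $\Phi(0,0)=0$ and
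$D_u\Phi(0,0):X\to Y$ is an isomorphism, then there is a $C^1$ curve $u_t$ in
$X$, defined for $t$ near $0$, with $u_0=0$ and $\Phi(u_t,t)=0$.
\item[(b)] \cite[Chapter 4]{Aubin} If $f\in C^\beta(M)$ and $m(f)=0$, then
$\Delta v=f$ has a solution $v\in C^{2,\beta}(M)$, unique up to a constant.
\item[(c)] \cite[Lemma 17.16]{GT} If $F$ is smooth, a $C^2$ solution of
$F(x,u,Du,D^2u)=0$ at which the equation is elliptic is smooth.
\end{enumerate}

For $t\in\mathbb R$ and $u\in C^{2,\beta}(M)$, define $E_t(u)\in C^\beta(M)$ by
\begin{equation}\label{Et}
\begin{split}
E_t(u)\,\omega^n={}&\ddbar(e^{u}\omega-t^2\alpha e^{-u}\rho)\wedge\omega^{n-2}\\
&+tn\alpha(\ddbar u)^2\wedge\omega^{n-2}+t\mu\frac{\omega^n}{n!}.
\end{split}
\end{equation}
Then \eqref{FY} reads $E_1(\vp)=0$, and
\begin{equation}\label{Scaling}
E_t(u)=t\,E_1(u-\log t)\qquad\text{for }t>0.
\end{equation}

\begin{proposition}\label{Rescaled}
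There are $t_0,C>0$, depending only on $\alpha$, $\rho$, $\mu$ and
$(M,\omega)$, such that for $|t|\leq t_0$ there is $u_t\in C^{2,\beta}(M)$ with
\[
E_t(u_t)=0,\qquad m(e^{-u_t})=1,\qquad \|u_t\|_{C^{2,\beta}}\leq C|t|.
\]
\end{proposition}

\begin{proof}
For smooth $u$, the first two terms on the right of \eqref{Et} are exact, since
$d\omega=0$. Together with $m(\mu)=0$, this gives
\begin{equation}\label{Mean}
m(E_t(u))=0.
\end{equation}
By approximation in $C^2$, \eqref{Mean} holds for all $u\in C^{2,\beta}(M)$.
So we can combine the equation and the normalization into one map,
\[
\Phi:C^{2,\beta}(M)\times\mathbb R\to C^\beta(M),\qquad
\Phi(u,t)=E_t(u)+m(e^{-u})-1.
\]
Indeed, if $\Phi(u,t)=0$, then averaging and using \eqref{Mean} gives
$m(e^{-u})=1$, and hence $E_t(u)=0$.

The maps $u\mapsto e^{\pm u}$ are smooth on the Banach algebra
$C^{2,\beta}(M)$, and the other operations in $\Phi$ are bounded linear or
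bilinear. Thus $\Phi$ is smooth. Since $\Phi(u,0)=\Delta e^u+m(e^{-u})-1$, we
have
\[
\Phi(0,0)=0,\qquad D_u\Phi(0,0)\,v=\Delta v-m(v).
\]
For $f\in C^\beta(M)$, the equation $\Delta v-m(v)=f$ is equivalent to
\[
\Delta v=f-m(f),\qquad m(v)=-m(f),
\]
and by (b) this has exactly one solution in $C^{2,\beta}(M)$. So $D_u\Phi(0,0)$
is a bounded bijection, hence an isomorphism. Now (a) provides $u_t$, and the
bound holds because $u_t$ is $C^1$ in $t$ with $u_0=0$. The constants depend
only on $\Phi$, which is determined by $\alpha$, $\rho$, $\mu$ and
$(M,\omega)$.
\end{proof}

\section{Proofs of Theorem \ref{Existence} and Theorem \ref{Uniqueness}}

Both proofs use the linearization of \eqref{FY}, which is
\begin{equation}\label{Linearization}
\begin{split}
\frac{d}{ds}\Big|_{s=0}E_1(\vp+sv)\,\omega^n
={}&\ddbar\big(v(e^\vp\omega+\alpha e^{-\vp}\rho)\big)\wedge\omega^{n-2}\\
&+2n\alpha\ddbar v\wedge\ddbar\vp\wedge\omega^{n-2}.
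\end{split}
\end{equation}
Its second order part is $\ddbar v\wedge\tom_\vp\wedge\omega^{n-2}$.

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{Existence}]
Let $u_t$ be as in Proposition \ref{Rescaled}. As $t\to0$, we have $u_t\to0$ in
$C^2$. After decreasing $t_0$, we may therefore assume that
\begin{equation}\label{Positive}
e^{u_t}\omega+t^2\alpha e^{-u_t}\rho+2nt\alpha\ddbar u_t\geq\tfrac12\omega
\qquad\text{for }|t|\leq t_0.
\end{equation}
Set $A_0=Vt_0$. Given $0<A\leq A_0$, let $t=A/V$ and $\vp=u_t-\log t$. By
\eqref{Scaling}, $\vp$ solves \eqref{FY}, and
\[
\|e^{-\vp}\|_{L^1}=tV\,m(e^{-u_t})=A,\qquad
\|\vp-\log(V/A)\|_{C^{2,\beta}}\leq CA/V.
\]
The left side of \eqref{Positive} is $t\,\tom_\vp$. So $\tom_\vp$ is positive
definite, and in particular \eqref{Elliptic} holds. By \eqref{Linearization},
equation \eqref{FY} is then elliptic at $\vp$, and $\vp$ is smooth by (c).
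\end{proof}

\subsection{Uniqueness}

The difference $w$ of two solutions satisfies a linear equation
$\ddbar(w\Theta)=0$. If $\Theta$ were positive everywhere, then $w$ would have
a fixed sign, as in Gauduchon's theorem \cite{Gau77}. Condition
\eqref{Elliptic} gives positivity along the zero set of $w$, and we show that
this is enough. Here a real $(n-1,n-1)$-form $\Theta$ is called positive at a
point if $\sqrt{-1}\,\xi\wedge\bar\xi\wedge\Theta>0$ for all nonzero
$(1,0)$-covectors $\xi$ at that point.

The proof of the next lemma adapts a classical truncation argument for
equations in divergence form; see \cite[Section 10.4]{GT} and \cite{CM89}.

\begin{lemma}\label{Sign}
Let $w$ be a smooth real function and $\Theta$ a smooth real $(n-1,n-1)$-form
on $M$ with $\ddbar(w\Theta)=0$. If $\Theta$ is positive at every zero of $w$,
then $U=\{w>0\}$ is either empty or of full measure.
\end{lemma}

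\begin{proof}
By compactness, there are $c,\ve_0>0$ such that
\begin{equation}\label{Near zero}
\sqrt{-1}\,\de w\wedge\dbar w\wedge\Theta\geq c\,|\de w|^2\omega^n
\qquad\text{on }\{|w|\leq\ve_0\}.
\end{equation}
Fix a smooth function $h$ on $\mathbb R$ with $h=0$ on $(-\infty,0]$, $h=1$ on
$[1,\infty)$ and $0\leq h'\leq2$. For $0<\ve\leq\ve_0$, put
\[
f_\ve=h(w/\ve),\qquad \psi_\ve=\ve^{-1}h'(w/\ve),\qquad
N_\ve=\int_M|\de f_\ve|\,\omega^n=\int_M\psi_\ve|\de w|\,\omega^n.
\]
Note that $0\leq\psi_\ve\leq2/\ve$, and that $\psi_\ve$ vanishes outside
$S_\ve=\{0<w<\ve\}$. By Stokes' formula,
\[
0=\int_Mf_\ve\,\ddbar(w\Theta)
=-\int_M\psi_\ve\sqrt{-1}\,\de w\wedge
\big(\dbar w\wedge\Theta+w\,\dbar\Theta\big).
\]
Using \eqref{Near zero} and $0<w<\ve$ on $S_\ve$, we deduce
\[
\int_M\psi_\ve|\de w|^2\omega^n\leq K\ve N_\ve,
\]
where $K$ is independent of $\ve$. The Cauchy-Schwarz inequality now gives
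\[
N_\ve^2\leq\int_M\psi_\ve\,\omega^n\int_M\psi_\ve|\de w|^2\omega^n
\leq2K\,\vol(S_\ve)\,N_\ve.
\]
The sets $S_\ve$ decrease to the empty set as $\ve\to0$, so $N_\ve\to0$.

On the other hand, $f_\ve$ converges in $L^1$ to the indicator function of $U$,
by dominated convergence. Hence this indicator function has zero derivative in
the sense of distributions. As $M$ is connected, it is constant almost
everywhere. If the constant is $0$, the open set $U$ is empty. If it is $1$,
then $U$ has full measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Uniqueness}]
Put $w=\vp_1-\vp_0$, $\vp_s=\vp_0+sw$ and
\[
\Theta=\Big(\int_0^1\tom_{\vp_s}\,ds\Big)\wedge\omega^{n-2}.
\]
Since $\omega$ and $\ddbar\vp_s$ are closed, \eqref{Linearization} gives
\[
\frac{d}{ds}E_1(\vp_s)\,\omega^n
=\ddbar\big(w\,\tom_{\vp_s}\wedge\omega^{n-2}\big).
\]
Integrating over $s\in[0,1]$, we obtain $\ddbar(w\Theta)=0$.

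At a zero of $w$, the value of $\vp_s$ does not depend on $s$, so
$\tom_{\vp_s}$ is affine in $s$. At such a point,
\[
\Theta=\tfrac12(\tom_{\vp_0}+\tom_{\vp_1})\wedge\omega^{n-2}.
\]
This form is positive, because $\eta\wedge\omega^{n-2}$ is positive for every
$\eta\in\Gamma_2(M)$. To see this, take a unitary frame in which $\eta$ is
diagonal with eigenvalues $\lambda_j$, and let $\sigma_1,\sigma_2>0$ be their
first two elementary symmetric functions. Then
\[
\sqrt{-1}\,\xi\wedge\bar\xi\wedge\eta\wedge\omega^{n-2}
=\frac1{n(n-1)}\sum_j(\sigma_1-\lambda_j)|\xi_j|^2\,\omega^n,
\]
and $\sigma_1>\lambda_j$ since
$\sigma_1^2=\sum_k\lambda_k^2+2\sigma_2>\lambda_j^2$.

By Lemma \ref{Sign}, either $\vp_1\leq\vp_0$ everywhere or $\vp_1>\vp_0$ almost
everywhere. The second case would give
$\|e^{-\vp_1}\|_{L^1}<\|e^{-\vp_0}\|_{L^1}$, contrary to the hypothesis. Thus
$\vp_1\leq\vp_0$. If the two norms are equal, we exchange $\vp_0$ and $\vp_1$
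and conclude that $\vp_0=\vp_1$.
\end{proof}

\begin{remark}
The other normalizations in the literature need no new argument. For $p\neq0$,
replace $m(e^{-u})$ by $m(e^{-pu})$ in the definition of $\Phi$. The
linearization becomes $\Delta v-p\,m(v)$, which is still an isomorphism. For
every small $t>0$ we obtain a smooth solution satisfying \eqref{Elliptic} and
$\int_Me^{-p\vp}\omega^n=Vt^p$. It is unique, since $\vp_1>\vp_0$ almost
everywhere is incompatible with equality of these integrals. The values $p=4$,
$p=-1$ and $p=n$ give the normalizations of \cite{FY08}, \cite{PPZ1,PPZ3} and
\cite[Theorem 1.2]{CHZ2}, respectively.
\end{remark}

\end{document}
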